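\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmu}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{question}{Motivating question}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fg}{\textup{(\textbf{Fg})}}

\title[The (Fg)-criterion for higher Koszul algebras]
{A short proof of the (Fg)-criterion for higher Koszul algebras}
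\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher Koszul algebra, the \Fg-condition, Hochschild cohomology,
graded center, tilting subcategory}
\subjclass[2020]{16E40, 16S37, 16W50, 18G80}

\begin{document}

\begin{abstract}
Haugland and Sand\o y proved that a finite dimensional higher Koszul algebra
satisfies the \Fg-condition exactly when its Koszul dual has a noetherian
graded center over which it is module finite. We give a short proof that
uses no dg or $A_\infty$ theory. The obstruction to lifting a central element
to Hochschild cohomology is a single morphism of bimodule complexes, and it
vanishes by an elementary lemma on triangulated categories. The argument also
identifies the graded center with a subalgebra of the Hochschild cohomology
ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Support varieties originate in the modular representation theory of finite
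groups \cite{Car}. Snashall and Solberg \cite{SS} carried them over to finite
dimensional algebras, with Hochschild cohomology in the place of group
cohomology. Much of the resulting theory depends on a finiteness hypothesis,
the \Fg-\emph{condition} \cite{EHSST}. This is hard to check directly, as
Hochschild cohomology is hard to compute, so one looks for criteria that
involve only the $\Ext$-algebra of a module. The Hochschild cohomology ring
maps to the graded center of any such algebra, and the crux is the following.

\begin{question}
When does a graded central element of an $\Ext$-algebra come from a
Hochschild cohomology class?
\end{question}

For the $\Ext$-algebra of the simple modules over a Koszul algebra, the answer
is always. Buchweitz, Green, Snashall and Solberg \cite[Theorem 4.1]{BGSS}
showed this by a computation with the minimal bimodule resolution, using that
the Koszul dual is generated in degrees $0$ and $1$. Erdmann and Solberg
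\cite[Theorem 1.3]{ES} deduced a criterion for the \Fg-condition. Haugland and
Sand\o y \cite[Theorem 1]{HS25} extended the criterion to the $n$-$T$-Koszul
algebras of \cite{HS21}, which generalize the $T$-Koszul algebras of
\cite{Mad}. The purpose of this paper is to give a simpler proof of their
theorem.

\begin{thmu}[see Theorem \ref{thm:fg}]\label{intro1}
A finite dimensional $n$-$T$-Koszul algebra $\Lambda$ satisfies the
\Fg-condition if and only if the graded center $Z_{\gr}(\Lambda^!)$ of its
Koszul dual is noetherian and $\Lambda^!$ is module finite over it.
\end{thmu}

The proof in \cite{HS25} lifts central elements in three stages. A projective
resolution of $T$ is shown to be a homologically balanced dg-bimodule,
following Keller \cite{Kel}. Its endomorphism dg-algebra is shown to be formal
by means of Kadeishvili's theorem. Finally, the theorem of Briggs and
G\'elinas \cite[Corollary 3.9]{BG} on $A_\infty$-centers is applied.

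We use none of these stages. Consider instead the bimodule $W=\Hom_k(T,T)$ and
the triangle
\[
\Lambda \xrightarrow{\rho} W \xrightarrow{\pi} U \longrightarrow \Lambda[1],
\]
where $\rho$ is the action of $\Lambda$ on $T$. An element $z\in\Lambda^!$
induces a self-extension $z_*$ of $W$, and it lifts precisely when
$\pi z_*\rho=0$. If $z$ is graded central, then so is $z_*$. Hence
$g\pi z_*\rho=\pm z_*g\pi\rho=0$ for every morphism $g$ from $U$ to a shift of
$W$. Koszulity ensures that such morphisms $g$ detect the obstruction, so the
obstruction is zero. The same reasoning shows that the lift is unique in its
bidegree, which gives our second result.

\begin{thmu}[see Theorem \ref{thm:diag}]\label{intro2}
For a finite dimensional $n$-$T$-Koszul algebra $\Lambda$, the characteristic
morphism restricts to an isomorphism of algebras
\[
\bigoplus_{j\geq0}\Ext^{nj}_{\gr\Lambda^e}(\Lambda,\Lambda\langle j\rangle)
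\xrightarrow{\ \sim\ } Z_{\gr}(\Lambda^!).
\]
\end{thmu}

For classical Koszul algebras, Theorem \ref{intro2} is due to Green, Snashall,
Solberg and Zacharia \cite[Theorem 2.5]{GSSZ}, who derive it from \cite{BGSS}.
In general, that the characteristic morphism has image $Z_{\gr}(\Lambda^!)$ is
part of the proof in \cite{HS25}. Having the graded center as a
\emph{subalgebra} of Hochschild cohomology also shortens the passage to
Theorem \ref{intro1}, since no generators or Veronese subalgebras need to be
chosen.

Our two auxiliary lemmas rest on known ideas, and we prove both in full.
Lemma \ref{lem:gen} is the d\'evissage of \cite[Proposition 2.4]{EHSST} and
\cite[Proposition 2.2]{HS25}. Lemma \ref{lem:pure} uses the reordering argument
of Aihara and Iyama \cite[Lemma 2.15]{AI}, and is close to a faithfulness
result of Bondarko for weight structures \cite[Theorem 4.4.2]{Bon}. Our
contribution is to apply it to the cone of $\rho$.

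Section \ref{sec:prelim} fixes notation and recalls two standard isomorphisms,
and Section \ref{sec:tools} contains the two lemmas. Theorems \ref{intro1} and
\ref{intro2} are proved in Section \ref{sec:koszul}. In Section \ref{sec:appl}
we recover the link with $n$-representation tame algebras found in \cite{HS25}
and compute the obstruction in an example.

\subsection*{Conventions and notation}

We fix an algebraically closed field $k$, a positive integer $n$ and a finite
dimensional positively graded $k$-algebra $\Lambda=\oplus_{i\geq0}\Lambda_i$.
We put $S=\Lambda/\rad\Lambda$ and $D=\Hom_k(-,k)$. Modules are right modules,
and noetherian means right noetherian; for graded commutative algebras the
side is immaterial. The category of finite dimensional graded
$\Lambda$-modules is $\gr\Lambda$, with shift $M\langle j\rangle_i=M_{i-j}$.
We write $\Thick(-)$ for the thick closure. Morphisms are composed from right
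to left, and shifts are suppressed in Yoneda products.

\section{Preliminaries}\label{sec:prelim}

We first recall the \Fg-condition and then describe the extensions of the
bimodule on which the proof is based.

\subsection{The \Fg-condition}

Bimodules are regarded as modules over $\Lambda^e=\Lambda^{\op}\otimes_k\Lambda$,
and $\HH^*(\Lambda)=\Ext^*_{\Lambda^e}(\Lambda,\Lambda)$. Each
$\Lambda$-module $M$ has a \emph{characteristic morphism}
\[
\chi_M\colon\HH^*(\Lambda)\longrightarrow\Ext^*_\Lambda(M,M),\qquad
\eta\longmapsto M\otimes^{\mathbb L}_\Lambda\eta .
\]
This is a morphism of graded algebras, and it makes $\Ext^*_\Lambda(M,M)$ an
$\HH^*(\Lambda)$-module. Its image lies in the \emph{graded center} $Z_{\gr}$,
the span of the homogeneous $z$ with $zx=(-1)^{|z||x|}xz$ for all homogeneous
$x$; see \cite[Section 1]{SS}. The \Fg-\emph{condition} requires that
$\HH^*(\Lambda)$ be noetherian and that $\Ext^*_\Lambda(S,S)$ be finitely
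generated over it.

\subsection{Background on graded bimodules}

Put $\De=\De^b(\gr\Lambda^e)$. For $X,Y\in\De$, a resolution of $X$ by finitely
generated graded projectives gives
\begin{equation}\label{eq:bigr}
\Ext^i_{\Lambda^e}(X,Y)=\bigoplus_{j\in\mathbb Z}\Hom_{\De}(X,Y\langle j\rangle[i]).
\end{equation}
The same holds over $\Lambda$ and $\Lambda^{\op}$. Elements of the displayed
summand have \emph{bidegree} $(i,j)$, and bidegrees add under Yoneda products.
Signs always refer to the cohomological degree $i$.

For $M,N\in\gr\Lambda$, the space $\Hom_k(M,N)\simeq DM\otimes_kN$ is a graded
bimodule via $(afb)(m)=f(ma)b$. Put $W_M=\Hom_k(M,M)$, and let
$\rho\colon\Lambda\to W_M$ be the bimodule morphism $\rho(a)(m)=ma$. The exact
functor $\Hom_k(M,-)$ induces a morphism of bigraded algebras
\[
\Ext^*_\Lambda(M,M)\longrightarrow\Ext^*_{\Lambda^e}(W_M,W_M),\qquad x\longmapsto x_*.
\]
The following facts are classical; see \cite[Chapters IX and XI]{CE}.

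\begin{lem}\label{lem:std}
Let $M\in\gr\Lambda$, and put $E=\Ext^*_\Lambda(M,M)$ and
$E'=\Ext^*_{\Lambda^{\op}}(DM,DM)$.
\begin{enumerate}
\item The map $x\mapsto x_*\rho$ is a bijection
$E\to\Ext^*_{\Lambda^e}(\Lambda,W_M)$ preserving bidegrees, and
$\chi_M(\eta)_*\rho=\rho\eta$ for $\eta\in\HH^*(\Lambda)$. In particular, the
bijection is $\HH^*(\Lambda)$-linear.
\item There is an isomorphism of bigraded algebras
$E'\otimes_kE\simeq\Ext^*_{\Lambda^e}(W_M,W_M)$ taking $1\otimes x$ to $x_*$,
where the tensor product is multiplied by the Koszul sign rule. In particular,
$z_*$ is graded central whenever $z$ is.
\end{enumerate}
\end{lem}

\begin{proof}
On derived categories, $M\otimes^{\mathbb L}_\Lambda-$ is left adjoint to
$\Hom_k(M,-)$, and the unit at $\Lambda$ is $\rho$. Part (1) consists of the
adjunction isomorphism and the naturality of the unit.

Part (2) is the K\"unneth formula. If $P\to DM$ and $Q\to M$ are resolutions by
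finitely generated graded projectives, then $P\otimes_kQ$ is a projective
resolution of $W_M$, and
\[
\Hom_{\Lambda^{\op}}(P,DM)\otimes_k\Hom_\Lambda(Q,M)\simeq
\Hom_{\Lambda^e}(P\otimes_kQ,W_M).
\]
In cohomology this isomorphism is given by tensoring chain maps, so it is
multiplicative and takes $1\otimes x$ to $x_*$.
\end{proof}

\section{Some general tools}\label{sec:tools}

Neither lemma in this section assumes Koszulity. The first one transfers finite
generation from one module to all the others.

\begin{lem}\label{lem:gen}
Let $M\in\gr\Lambda$ satisfy $S\in\Thick(M)$ in $\De^b(\gr\Lambda)$.
\begin{enumerate}
\item We have $\De=\Thick(W_M\langle j\rangle\mid j\in\mathbb Z)$.
\item Suppose that $\Ext^*_\Lambda(M,M)$ is finitely generated over a
noetherian graded subalgebra $R\subseteq\HH^*(\Lambda)$. Then so are
$\HH^*(\Lambda)$ and $\Ext^*_\Lambda(N,N)$ for every $N\in\gr\Lambda$.
\end{enumerate}
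\end{lem}

\begin{proof}
Since $\Hom_k(-,-)$ is exact in each variable,
\[
W_S\in\Thick(\Hom_k(M,S))\subseteq\Thick(W_M).
\]
As $k$ is algebraically closed, every simple graded bimodule is a summand of a
graded shift of $W_S\simeq DS\otimes_kS$. The simples generate $\De$, which
proves (1).

Consider the objects $X\in\De$ for which $\Ext^*_{\Lambda^e}(\Lambda,X)$ is
finitely generated over $R$. This class is closed under summands and both
shifts. It is closed under cones by the long exact sequence, because $R$ is
noetherian. It contains $W_M$ by Lemma \ref{lem:std}(1), so it is all of $\De$.
Taking $X=\Lambda$ and $X=W_N$ gives (2).
\end{proof}

The second lemma is a vanishing criterion for morphisms.

\begin{setup}
Let $\mathcal T$ be a triangulated category, and let $\cW$ be a class of
objects, closed under finite direct sums and isomorphisms, with
$\Thick(\cW)=\mathcal T$. Call $X\in\mathcal T$ \emph{pure} if
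$\Hom(X,V[i])=0$ for all $V\in\cW$ and $i\neq0$. Assume that every object of
$\cW$ is pure.
\end{setup}

\begin{lem}\label{lem:pure}
Let $f\colon X\to Y$ be a morphism between pure objects. If $gf=0$ for every
morphism $g\colon Y\to V$ with $V\in\cW$, then $f=0$.
\end{lem}

\begin{proof}
Write $\mathcal A*\mathcal B$ for the class of objects $C$ that occur in a
triangle $A\to C\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal B$. This
operation is associative by the octahedral axiom. The summands of objects in
the classes $\cW[i_1]*\dots*\cW[i_r]$ form a thick subcategory containing
$\cW$. Hence there is a split monomorphism $s\colon Y\to C$ with $C$ in one of
these classes.

If $a\geq b$, then $\Hom(\cW[b],\cW[a+1])=0$, so the triangles defining
$\cW[a]*\cW[b]$ split. We may therefore put the factors in increasing order and
merge equal ones, obtaining $C\in\cW[-l]*\dots*\cW[l]$ for some $l\geq1$. This
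gives triangles
\[
B\longrightarrow C\longrightarrow C_+\longrightarrow B[1]
\qquad\text{and}\qquad
C_-\longrightarrow B\xrightarrow{\ p\ }V\longrightarrow C_-[1]
\]
with $V\in\cW$, $C_+\in\cW[1]*\dots*\cW[l]$ and $C_-\in\cW[-l]*\dots*\cW[-1]$.

As $Y$ is pure, $\Hom(Y,C_+)=0$. So $s$ factors through a morphism
$t\colon Y\to B$, which is again a split monomorphism. By hypothesis $ptf=0$,
so $tf$ factors through $C_-$. As $X$ is pure, $\Hom(X,C_-)=0$. Thus $tf=0$,
and hence $f=0$.
\end{proof}

\section{The \Fg-condition for higher Koszul algebras}\label{sec:koszul}

After recalling the definitions, we prove Theorem \ref{intro2} and deduce
Theorem \ref{intro1} from it.

\subsection{Background on $n$-$T$-Koszul algebras}

\begin{defin}[\cite{HS21}]
Suppose that $\gldim\Lambda_0<\infty$, and let $T$ be a tilting
$\Lambda_0$-module, viewed as a graded $\Lambda$-module in degree $0$. The
algebra $\Lambda$ is \emph{$n$-$T$-Koszul} if
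$\Ext^i_{\gr\Lambda}(T,T\langle j\rangle)=0$ whenever $i\neq nj$. Its
\emph{Koszul dual} is then
\[
\Lambda^!=\bigoplus_{j\geq0}\Ext^{nj}_{\gr\Lambda}(T,T\langle j\rangle).
\]
\end{defin}

In \cite{HS21,HS25}, both $\Lambda_0$ and $T$ are taken to be basic; we do not
need this. As in \cite{HS25}, we grade $\Lambda^!$ by cohomological degree. We
use only two consequences of the definition.
\begin{itemize}
\item[(K1)] We have $\Lambda^!=\Ext^*_\Lambda(T,T)$, and this algebra is
concentrated in the \emph{diagonal} bidegrees $(nj,j)$.
\item[(K2)] We have $S\in\Thick(T)$ in $\De^b(\gr\Lambda)$.
\end{itemize}
The first follows from the version of \eqref{eq:bigr} over $\Lambda$. The second
holds because $S$ has a finite projective resolution over $\Lambda_0$, while
$\Lambda_0$ has a finite coresolution by summands of sums of copies of the
tilting module $T$.

\subsection{$n$-$T$-Koszul algebras and Hochschild cohomology}

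Let $H\subseteq\HH^*(\Lambda)$ be the subalgebra spanned by the classes of
diagonal bidegree.

\begin{thm}\label{thm:diag}
If $\Lambda$ is $n$-$T$-Koszul, then $\chi_T$ restricts to an isomorphism of
algebras $H\to Z_{\gr}(\Lambda^!)$.
\end{thm}

\begin{proof}
All extensions in this proof are taken over $\Lambda^e$. Put $W=W_T$, and
complete $\rho$ to a triangle
\[
\Lambda \xrightarrow{\rho} W \xrightarrow{\pi} U \longrightarrow \Lambda[1]
\]
in $\De$. Let $\cW$ consist of the finite direct sums of the objects
$W\langle j\rangle[nj]$ for $j\in\mathbb Z$. Then $\Thick(\cW)=\De$ by (K2) and
Lemma \ref{lem:gen}(1). An object $X$ is pure exactly when $\Ext^*(X,W)$ is
concentrated in diagonal bidegrees, and then each $X\langle j\rangle[nj]$ is
pure too.

\emph{The objects $\Lambda$, $W$ and $U$ are pure.} For $\Lambda$ and $W$ this
follows from (K1) and Lemma \ref{lem:std}, since $E'\simeq E$ as bigraded vector
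spaces by duality. By Lemma \ref{lem:std}(1), composition with $\rho$ maps
$\Ext^*(W,W)$ onto $\Ext^*(\Lambda,W)$. Composition with $\pi$ therefore embeds
$\Ext^*(U,W)$ in $\Ext^*(W,W)$, so $U$ is pure as well.

Lemma \ref{lem:pure}, applied to morphisms
$\Lambda\to Y\langle j\rangle[nj]$, now gives the following for $Y=U$ and
$Y=\Lambda$.
\begin{itemize}
\item[$(\ast)$] If $f\in\Ext^*(\Lambda,Y)$ has diagonal bidegree and $gf=0$ for
all homogeneous $g\in\Ext^*(Y,W)$, then $f=0$.
\end{itemize}

\emph{Surjectivity.} Let $z\in Z_{\gr}(\Lambda^!)$ have bidegree $(nj,j)$. By
Lemma \ref{lem:std}(2), the element $z_*$ is graded central in $\Ext^*(W,W)$.
For homogeneous $g\in\Ext^*(U,W)$ we have $g\pi\in\Ext^*(W,W)$, and so
\[
g(\pi z_*\rho)=(g\pi)z_*\rho=\pm z_*(g\pi)\rho=0,
\]
because $\pi\rho=0$. Thus $\pi z_*\rho=0$ by $(\ast)$, and the triangle yields
$\eta\colon\Lambda\to\Lambda\langle j\rangle[nj]$ with $z_*\rho=\rho\eta$. Now
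$\eta\in H$, and $z=\chi_T(\eta)$ by Lemma \ref{lem:std}(1).

\emph{Injectivity.} Let $\eta\in H$ be homogeneous with $\chi_T(\eta)=0$, so
that $\rho\eta=0$. Every $g\in\Ext^*(\Lambda,W)$ has the form $x_*\rho$, and
hence $g\eta=0$. Thus $\eta=0$ by $(\ast)$.
\end{proof}

\subsection{$n$-$T$-Koszul algebras and the \Fg-condition}

\begin{thm}\label{thm:fg}
Let $\Lambda$ be $n$-$T$-Koszul, and put $Z=Z_{\gr}(\Lambda^!)$. Then $\Lambda$
satisfies the \Fg-condition if and only if $Z$ is noetherian and $\Lambda^!$ is
module finite over $Z$.
\end{thm}

\begin{proof}
Assume the \Fg-condition. Lemma \ref{lem:gen}(2) with $M=S$ and
$R=\HH^*(\Lambda)$ shows that $\Lambda^!$ is finitely generated over
$\HH^*(\Lambda)$. The image of $\chi_T$ is $Z$ by Theorem \ref{thm:diag}. Hence
$Z$ is noetherian and $\Lambda^!$ is module finite over $Z$.

Conversely, assume these two properties. By Theorem \ref{thm:diag}, the
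subalgebra $H\simeq Z$ is noetherian and $\Lambda^!$ is finitely generated over
it. Lemma \ref{lem:gen}(2) with $M=T$ and $R=H$ shows that $\HH^*(\Lambda)$ and
$\Ext^*_\Lambda(S,S)$ are finitely generated over $H$. So $\HH^*(\Lambda)$ is
noetherian and $\Ext^*_\Lambda(S,S)$ is finitely generated over it.
\end{proof}

\section{Applications and examples}\label{sec:appl}

The proof of Theorem \ref{intro1} is now complete. For applications it is
convenient to replace the graded center by the ordinary one. The next lemma
allows this; compare \cite[Proposition 2.4]{HS25}.

\begin{lem}\label{lem:even}
Let $Z=Z_{\ev}\oplus Z_{\odd}$ be a graded subalgebra of a positively graded
algebra $R$. Then $Z$ is noetherian with $R$ module finite over it if and only
if the same holds for $Z_{\ev}$.
\end{lem}

\begin{proof}
Suppose that the conditions hold for $Z$. A $Z_{\ev}$-submodule $N$ of $Z_{\ev}$
or of $Z_{\odd}$ is recovered from the right ideal $NZ=N\oplus NZ_{\odd}$ as
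its even or odd part, respectively. So $Z_{\ev}$ and $Z_{\odd}$ are noetherian
$Z_{\ev}$-modules, and the conditions hold for $Z_{\ev}$. Conversely, if they
hold for $Z_{\ev}$, then $Z$ is a submodule of the noetherian $Z_{\ev}$-module
$R$, and they hold for $Z$.
\end{proof}

The center and the graded center of $R$ are graded subalgebras with the same
even part. Theorem \ref{thm:fg} therefore remains true with the ordinary center
of $\Lambda^!$. It also remains true if the graded center is formed with
$\Ext^{nj}$ placed in degree $j$.

We can now recover \cite[Theorem 2]{HS25}, by the same deduction as there.
Recall that $\Lambda$ is \emph{graded symmetric of highest degree $1$} if
$D\Lambda\simeq\Lambda\langle-1\rangle$ as graded bimodules. An
$n$-representation infinite algebra $A$ is \emph{$n$-representation tame} if its
preprojective algebra $\Pi_{n+1}A$ has a noetherian center over which it is
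module finite \cite[Definition 6.10]{HIO}.

\begin{cor}
Suppose that $\Lambda$ is graded symmetric of highest degree $1$, and that
$\Lambda_0$ is basic and $n$-representation infinite. The \Fg-condition holds
for $\Lambda$ exactly when $\Lambda_0$ is $n$-representation tame.
\end{cor}

\begin{proof}
Under these hypotheses, $\Lambda$ is $(n+1)$-$\Lambda_0$-Koszul
\cite[Corollary 5.7]{HS21} and $\Lambda^!\simeq\Pi_{n+1}\Lambda_0$
\cite[Proposition 5.11]{HS21}. Apply Theorem \ref{thm:fg} with the ordinary
center.
\end{proof}

We close with a case where the obstruction $\pi z_*\rho$ can be written down.

\begin{example}
Let $\Lambda=k[x]/(x^2)$ with $x$ in degree $1$, and take $n=1$ and $T=k$. Then
$\Lambda^!=k[t]$, $W=k$ and $U=k\langle1\rangle[1]$. The algebra
$\Ext^*_{\Lambda^e}(W,W)$ is generated by anticommuting classes $t_*$ and $u$ of
degree $1$, one for each side of the bimodule. After rescaling we have
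$\pi=t_*-u$, so that $u\rho=t_*\rho$. Hence
\[
\pi t_*^j\rho=\bigl(1-(-1)^j\bigr)\,t_*^{j+1}\rho .
\]
Thus $t^j$ lifts to $\HH^*(\Lambda)$ exactly when $j$ is even or $k$ has
characteristic $2$, that is, exactly when $t^j$ is graded central.
\end{example}

\end{document}
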